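\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chara}{char}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Representation growth by elementary counting]{Representation growth of compact linear groups by elementary counting}
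\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of H\"as\"a and Stasinski on the abscissae of Mellin and Witten zeta functions, on the twist zeta functions of $\GL_n(\cO)$ and $\GL_2(\cO)$, and on the zeta function of $\SL_2(\F_q[[t]])$, $q$ even. Here $\cO$ is a compact discrete valuation ring.

A Mellin zeta function of a product of linear forms is compared term by term with a power of the Riemann zeta function. For the groups over $\cO$, we use Brauer's permutation lemma to count conjugacy classes in place of representations. This shows that the twist representation growth of $\GL_2(\cO)$ is linear for every $\cO$. It also shows, without constructing any representation, that $\SL_2(\F_q[[t]])$ has abscissa exactly $1$ for $q$ even, a theorem of M and Singla which sharpens the original bounds $1$ and $5/2$.
\end{abstract}

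\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a topological group, and let $R_N(G)$ be the number of isomorphism classes of continuous irreducible complex representations of $G$ of dimension at most $N$. When these numbers are finite, they are encoded in the \emph{representation zeta function}
\[
\zeta_G(s)=\sum_{\rho\in\Irr(G)}(\dim\rho)^{-s}.
\]
If $\Irr(G)$ is infinite, the abscissa of convergence of this series is
\[
\limsup_{N\to\infty}\frac{\log R_N(G)}{\log N}.
\]
Larsen and Lubotzky \cite{LL} showed that the zeta function of an arithmetic group with the congruence subgroup property is an Euler product, whose factors come from simple Lie groups and from groups over compact discrete valuation rings. H\"as\"a and Stasinski \cite{HS} studied abscissae of both kinds of factor. The purpose of this paper is to prove their main results by much shorter arguments. No result of \cite{HS} is used.

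\subsection*{Products of linear forms}
The zeta function of a simple simply connected complex Lie group, known as its Witten zeta function, has abscissa $r/\kappa$, where $r$ is the rank and $\kappa$ the number of positive roots \cite[Theorem~5.1]{LL}. In \cite[Theorems~2.1 and 2.3]{HS} this is extended to a formula for the abscissa $\alpha$ of the Mellin zeta function $\sum_{x\in\N^r}P(x)^{-s}$, where $P$ is any product of linear forms with non-negative coefficients. The proof cuts the domain into $r!$ regions, applies an integral test and estimates an iterated integral recursively. L\'opez \cite[Proposition~3.4]{Lopez} later treated the convergence of the series with a separate exponent for each factor, using Mellin transforms and Newton polytopes.

In Theorem~\ref{thm:mellin} we obtain convergence from the pointwise inequality $P(x)\gg(x_1\cdots x_r)^{1/\alpha}$, whose proof is a single application of the layer-cake formula. The closest earlier argument we know is that of Matuzas \cite[Lemma~3.1]{Matuzas}, who counts the factors meeting each level set of $x$ in order to sum the faces of a Witten series over dyadic boxes. With the pointwise inequality, no subdivision of the sum is needed. The property of root systems which gives the value $r/\kappa$ is proved in \cite[Lemma~2.7]{HS} through Dynkin diagrams, Coxeter numbers and highest roots. We obtain what is needed by taking a trace (Lemma~\ref{lem:roots}).

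\subsection*{Linear groups over compact local rings}
Let $\cO$ be a compact discrete valuation ring with residue field $\F_q$ of characteristic $p$. Jaikin-Zapirain \cite[Theorem~7.5]{Jaikin} computed $\zeta_{\SL_2(\cO)}(s)$ for odd $p$, and found the abscissa to be $1$. Avni, Klopsch, Onn and Voll \cite{AKOV} obtained the same abscissa whenever $\chara\cO=0$.

\subsubsection*{Twist zeta functions}
The twist zeta function of $\GL_n(\cO)$ counts representations up to one-dimensional twists. By \cite[Lemma~3.1 and Proposition~3.4]{HS}, it exists, and it has the same abscissa as $\zeta_{\SL_n(\cO)}(s)$ if $\chara\cO$ does not divide $n$. We prove this in Theorem~\ref{thm:GLn}, by identifying twist isoclasses with orbits on $\Irr(\SL_n(\cO))$.

For $n=2$, the abscissa is shown to be $1$ in \cite[Section~4]{HS}. That proof starts from an explicit construction of the representations, and treats separately the cases $p$ odd, $p=2$ with $\chara\cO=0$, and $\chara\cO=2$. In Section~\ref{sec:GL2} we count the orbits instead by Brauer's permutation lemma. This gives linear growth for all $\cO$ at once (Theorem~\ref{thm:GL2}). For odd $p$, the same count forces equality in some simple estimates, and so yields the exact twist zeta function (Theorem~\ref{thm:odd}).

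\subsubsection*{The group $\SL_2(\F_q[[t]])$, $q$ even}
In this case \cite[Theorem~5.9]{HS} places the abscissa in $[1,5/2]$. M and Singla \cite[Theorem~1.1]{MS} subsequently proved that it is $1$. Both proofs go through a Clifford theoretic construction of representations, and the hard point is to control which characters extend to which subgroups.

We avoid this question. A representation of $\SL_2(\cO)$ can be small for its level only if it has many conjugates under $\GL_2(\cO)$. Brauer's lemma, applied with suitable weights, bounds the number of such representations in terms of conjugacy classes. What is left is to estimate the determinants of a centraliser, which we do in Section~\ref{sec:proof}. The outcome is $R_N\ll N(\log 2N)^3$ (Theorem~\ref{thm:SL2}), so the abscissa is $1$. The method does not recover the descriptions of individual representations in \cite{HS} and \cite{MS}.

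\subsection*{Notation}
We put $\N=\{1,2,\dots\}$. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if also $g\ll f$. The implied constants may depend on the polynomial or group under discussion. The set of conjugacy classes of a finite group $H$ is denoted by $\Cl(H)$.

\section{Zeta functions of linear forms and simple Lie groups}\label{sec:Lie}

\subsection{The abscissa of a Mellin zeta function}
Let $P=P_1\cdots P_\kappa$, where each $P_i$ is a non-zero linear form in $x_1,\dots,x_r$ with non-negative real coefficients, and put
\[
\zeta(P;s)=\sum_{x\in\N^r}P(x)^{-s}.
\]
We assume that every variable occurs in $P$, since otherwise the series never converges. For $J\subseteq\{1,\dots,r\}$, let $m(J)$ be the number of factors $P_i$ which involve some $x_j$ with $j\in J$. Define
\[
\alpha=\max_{J\neq\emptyset}\frac{|J|}{m(J)}.
\]
This is the number $\max_Q(r-r(Q))/(\kappa-\kappa(Q))$ of \cite{HS}. Indeed, the subpolynomial $Q$ attached there to the variables outside $J$ has $r(Q)=r-|J|$ and degree $\kappa(Q)=\kappa-m(J)$.

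\begin{thm}\label{thm:mellin}
For real $s$, the series $\zeta(P;s)$ converges if and only if $s>\alpha$.
\end{thm}

\begin{proof}
Let $x\in\N^r$, and let $M_i$ be the largest of the coordinates of $x$ which occur in $P_i$. Then $P(x)\geq cM_1\cdots M_\kappa$, with $c>0$ independent of $x$. For $y\geq1$, put $J_y=\{j\mid x_j>y\}$. Exactly $m(J_y)$ of the numbers $M_i$ exceed $y$, so
\[
\alpha\log(M_1\cdots M_\kappa)=\int_1^\infty\alpha\,m(J_y)\,\frac{dy}{y}
\geq\int_1^\infty|J_y|\,\frac{dy}{y}=\log(x_1\cdots x_r).
\]
Thus $P(x)\geq c(x_1\cdots x_r)^{1/\alpha}$, and $\zeta(P;s)\leq c^{-s}\zeta(s/\alpha)^r<\infty$ for $s>\alpha$.

Conversely, choose $J$ with $|J|=\alpha\,m(J)$. For $k\geq0$, consider the $2^{k|J|}$ points with $2^k\leq x_j<2^{k+1}$ for $j\in J$ and $x_j=1$ for $j\notin J$. At these points $P(x)^\alpha\ll2^{k\alpha m(J)}=2^{k|J|}$. Hence each $k$ contributes at least a fixed positive amount to $\zeta(P;\alpha)$, which therefore diverges. As $P(x)\geq c$, the series also diverges for $s<\alpha$.
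\end{proof}

\subsection{Application to Lie groups}
The identity $T=\kappa/r$ in the next proof is classical; compare \cite[Chapter~V, \S6.2]{Bourbaki}.

\begin{lem}\label{lem:roots}
Let $\Phi$ be an irreducible root system in $\R^r$ with $\kappa$ positive roots. Then any subspace $U$ contains at most $(\kappa/r)\dim U$ positive roots.
\end{lem}

\begin{proof}
Let $E_\gamma$ and $E_U$ be the orthogonal projections onto $\R\gamma$ and $U$. The symmetric operator $T=\sum_{\gamma>0}E_\gamma$ commutes with the Weyl group, which acts irreducibly. So $T$ is a scalar, and $\tr T=\kappa$ gives $T=\kappa/r$. Hence
\[
(\kappa/r)\dim U=\sum_{\gamma>0}\tr(E_UE_\gamma).
\]
Every term on the right is non-negative, and those with $\gamma\in U$ equal $1$.
\end{proof}

\begin{cor}
The Witten zeta function of a simple simply connected complex Lie group of rank $r$ with $\kappa$ positive roots has abscissa $r/\kappa$.
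\end{cor}

\begin{proof}
By the Weyl dimension formula, the representation of highest weight $\lambda$ has dimension proportional to $P=\prod_\gamma\langle\lambda+\rho,\gamma\rangle$, where $\gamma$ runs through the positive coroots and $\rho$ is the sum of the fundamental weights. Take as variables $x_j=\langle\lambda+\rho,\gamma_j\rangle\in\N$, where $\gamma_1,\dots,\gamma_r$ are the simple coroots. The factors involving no $x_j$ with $j\in J$ correspond to the positive coroots in the span of $\{\gamma_j\mid j\notin J\}$. Lemma~\ref{lem:roots} therefore gives
\[
m(J)\geq\kappa-(\kappa/r)(r-|J|)=\kappa|J|/r,
\]
with equality for $J=\{1,\dots,r\}$. Thus $\alpha=r/\kappa$.
\end{proof}

\section{Twist isoclasses of $\GL_n(\cO)$ as orbits}\label{sec:GLn}

Let $\mfp=\varpi\cO$ be the maximal ideal of $\cO$, and write $\cO_r=\cO/\mfp^r$ for $r\geq0$. Fix $n\geq2$ and put
\[
G=\GL_n(\cO),\quad S=\SL_n(\cO),\quad G_r=\GL_n(\cO_r),\quad S_r=\SL_n(\cO_r).
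\]
Let $Z$ be the group of scalars in $G$, and let $S^r$ be the kernel of $S\to S_r$, so that $S^0=S$. The \emph{level} of $\sigma\in\Irr(S)$ is the least $r$ such that $\sigma$ is trivial on $S^r$. We let $u\in\cO^\times$ act on $S$ as conjugation by $\diag(u,1,\dots,1)$. The resulting orbits on $\Irr(S)$ are the $G$-orbits, and the action on $S_r$ factors through $\cO_r^\times$.

The \emph{twist isoclass} of $\pi\in\Irr(G)$ consists of the representations $\pi\otimes(\chi\circ\det)$, for $\chi\in\Irr(\cO^\times)$. Let $\tilde R_N(G)$ be the number of twist isoclasses of dimension at most $N$, and let $\tilde\zeta_G(s)$ be the sum of $(\dim\pi)^{-s}$ over all twist isoclasses. Twists by other linear characters are dealt with in Remark~\ref{rem:linear}.

\begin{lem}\label{lem:orbits}
Restriction to $S$ induces a bijection from the twist isoclasses of $G$ to the $\cO^\times$-orbits in $\Irr(S)$. The same holds for $G_r$ and $S_r$.
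\end{lem}

\begin{proof}
By Clifford's theorem, the constituents of $\pi|_S$ form one orbit, and by Frobenius reciprocity every orbit occurs. Twisting does not change $\pi|_S$. If $\pi$ and $\pi'$ give the same orbit, then $\Hom_S(\pi,\pi')$ is a non-zero representation of the abelian group $G/S\cong\cO^\times$. An eigenvector in it is an isomorphism from a twist of $\pi$ to $\pi'$. The proof for $G_r$ is identical.
\end{proof}

We define the level of a twist isoclass to be that of its orbit. Let $\mu_r$ be the number of solutions of $a^2=1$ in $\cO_r$, with $\mu_0=1$. For any solution, one of $a-1$ and $a+1$ lies in $\mfp^{\lceil r/2\rceil}$. Hence
\begin{equation}\label{eq:mu}
\mu_r\leq2q^{r/2}.
\end{equation}
We will also use the bounds $q^r/2\leq|\cO_r^\times|\leq q^r$. The next lemma is the familiar root subgroup estimate for dimensions, as in \cite{LS}.

\begin{lem}\label{lem:dim}
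Let $\sigma\in\Irr(S)$ have level $r\geq1$ and orbit $\Omega$, and let $\pi\in\Irr(G)$ contain $\sigma$. Then
\[
\dim\pi\geq|\cO_r^\times|,\qquad
\dim\sigma\geq\frac{|\cO_r^\times|}{|\Omega|},\qquad
\dim\sigma\geq\frac{q^{r/2}}{4}.
\]
\end{lem}

\begin{proof}
Write $e_{jk}(x)$ for the elementary matrices. We first note that, for $i\geq0$, the normal closure of $e_{12}(\mfp^i)$ in $S$ is $S^i$. It contains every $e_{jk}(\mfp^i)$, and for $i=0$ these groups generate $S$. For $i\geq1$, Gaussian elimination shows that they generate $S^i$ together with the diagonal matrices in $S^i$. The latter are supplied by the identity
\[
e_{21}(1)e_{12}(x)e_{21}(-1)=e_{21}\Bigl(\frac{-x}{1-x}\Bigr)\diag\Bigl(1-x,\frac1{1-x},1,\dots,1\Bigr)e_{12}\Bigl(\frac{x}{1-x}\Bigr)
\]
for $x\in\mfp^i$, and its analogues for the other pairs of indices.

It follows that the restriction of $\sigma$ to $e_{12}(\cO)$ contains a character $\lambda$ of $\cO_r$ which is non-trivial on $\mfp^{r-1}$. The characters $\lambda_u(x)=\lambda(ux)$, for $u\in\cO_r^\times$, are distinct, and all of them occur in $\pi$. If $u$ fixes $\sigma$, then $\lambda_u$ occurs in $\sigma$. This proves the first two bounds. Finally, conjugation by $\diag(u,u^{-1},1,\dots,1)\in S$ shows that every $\lambda_{u^2}$ occurs in $\sigma$. So $\dim\sigma\geq|\cO_r^\times|/\mu_r$, and \eqref{eq:mu} gives the third bound.
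\end{proof}

\begin{thm}\label{thm:GLn}
We have $\tilde R_N(G)\leq R_N(S)\ll N^{2n^2}$, so $\tilde\zeta_G(s)$ exists and has finite abscissa. If $\chara\cO$ does not divide $n$, then $\nu=[\cO^\times:\cO^{\times n}]$ is finite and
\[
R_N(S)\leq\nu\tilde R_{\nu N}(G).
\]
In this case $\tilde\zeta_G(s)$ and $\zeta_S(s)$ have the same abscissa.
\end{thm}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:orbits}. By Lemma~\ref{lem:dim}, all $\sigma\in\Irr(S)$ of dimension at most $N$ factor through $S_r$, where $r$ is maximal with $q^r\leq16N^2$. Since $|S_r|\leq q^{rn^2}$, this gives the second.

If $n\neq0$ in $\cO$, then $1+n^2\mfp\subseteq\cO^{\times n}$ by Hensel's lemma, so $\nu=[G:ZS]$ is finite. An irreducible $S$-subspace $\sigma$ of $\pi\in\Irr(G)$ is stable under $ZS$, and so has at most $\nu$ translates under $G$. These span $\pi$. Hence the orbit of $\sigma$ has at most $\nu$ elements, and $\dim\pi\leq\nu\dim\sigma$. Lemma~\ref{lem:orbits} now gives the last inequality.
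\end{proof}

\begin{rem}\label{rem:linear}
If $q>2$, every elementary matrix is a commutator in $G$, so every linear character of $G$ has the form $\chi\circ\det$. For $q=2$ this can fail, but the characters $\chi\circ\det$ still have index at most $R_1(S)<\infty$ among all linear characters. Allowing arbitrary linear twists thus changes $\tilde R_N(G)$ by at most a bounded factor, and does not affect any abscissa.
\end{rem}

\section{The twist zeta function of $\GL_2(\cO)$}\label{sec:GL2}

From now on, $n=2$. Let $k_r$ be the number of twist isoclasses of $G$ of level at most $r$. By Lemma~\ref{lem:orbits}, this is the number of $\cO^\times$-orbits in $\Irr(S_r)$.

\subsection{Passing to conjugacy classes}
We use Brauer's permutation lemma (see \cite[Theorem~6.32]{Isaacs}) in the following form.

\begin{lem}\label{lem:brauer}
The permutation representations of $\cO^\times$ on $\Irr(S_r)$ and on $\Cl(S_r)$ are isomorphic.
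\end{lem}

\begin{proof}
The irreducible characters and the indicator functions of the classes are two bases of the space of class functions, and $\cO^\times$ permutes each of them.
\end{proof}

The $\cO^\times$-orbits in $\Cl(S_r)$ correspond to the conjugacy classes of $G_r$ contained in $S_r$. We recall the normal form for these (compare \cite[Section~2]{AOPV}). For each $j$, fix representatives in $\cO$ for the elements of $\cO_j$, taking $0$ when $j=0$. Given $g\in\M_2(\cO_r)$, let $j\leq r$ be maximal such that $g$ is scalar modulo $\mfp^j$. Then there is a unique expression
\[
g=a+\varpi^jX,
\]
with $a$ one of the representatives of $\cO_j$ and $X\in\M_2(\cO_{r-j})$. If $j<r$, then $X$ is non-scalar modulo $\mfp$, so it has a cyclic vector and is conjugate to a companion matrix. Hence the $G_r$-classes in $\M_2(\cO_r)$ correspond bijectively to the tuples $(j,a,\tau,\Delta)$, where $\tau=\tr X$ and $\Delta=\det X$ are arbitrary elements of $\cO_{r-j}$. A class lies in $S_r$ if and only if
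\begin{equation}\label{eq:det}
a^2+\varpi^ja\tau+\varpi^{2j}\Delta\equiv1\pmod{\mfp^r}.
\end{equation}

\begin{lem}\label{lem:count}
We have $k_r=\sum_{j=0}^r\mu_jq^{r-j}$. In particular, $k_r\leq7q^r$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:brauer}, $k_r$ is the number of tuples satisfying \eqref{eq:det}. For $j=0$, the condition is $\Delta=1$, and $\tau$ is free. For $j\geq1$, it requires $a^2\equiv1\pmod{\mfp^j}$, and then each $\Delta$ determines exactly one $\tau$. This gives the formula, and \eqref{eq:mu} gives $k_r\leq2q^r\sum_jq^{-j/2}\leq7q^r$.
\end{proof}

\subsection{The abscissa for arbitrary $\cO$}
For the lower bound below we compare a class number with the order of the group, in the spirit of \cite[Proposition~6.6]{LL}.

\begin{thm}\label{thm:GL2}
For every $\cO$, we have $\tilde R_N(\GL_2(\cO))\asymp N$. In particular, the twist zeta function of $\GL_2(\cO)$ has abscissa $1$.
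\end{thm}

\begin{proof}
By Lemma~\ref{lem:dim}, a twist isoclass of dimension at most $N$ has level $r$ with $q^r\leq2N$. So $\tilde R_N(G)\leq14N$ by Lemma~\ref{lem:count}.

On the other hand, the elements of $G_r$ have $q^r|\cO_r^\times|\geq q^{2r}/2$ different characteristic polynomials, so $G_r$ has at least $q^{2r}/2$ irreducible representations. As $|G_r|\leq q^{4r}$, at most $q^{2r}/4$ of them have dimension greater than $2q^r$. A twist isoclass contains at most $|\cO_r^\times|\leq q^r$ of them. Thus $\tilde R_{2q^r}(G)\geq q^r/4$ for all $r\geq1$.
\end{proof}

\subsection{The exact formula when $p\neq2$}
In this subsection, $p$ is odd. Let $r\geq2$, and fix a character $\psi$ of $\cO_r$ which is non-trivial on $\mfp^{r-1}$. For $1\leq l\leq r/2$, the group $S^{r-l}/S^r$ is isomorphic to the additive group $\fsl_2(\cO_l)$, and its characters are
\[
\psi_\beta(g)=\psi\bigl(\tr(\beta(g-1))\bigr),\qquad\beta\in\fsl_2(\cO_l).
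\]
Taking $l=1$, we see that each $\sigma\in\Irr(S)$ of level $r$ lies over a single non-zero $S_1$-orbit $\omega$ in $\fsl_2(\F_q)$. The next lemma is the easy half of the standard Clifford theory of $S_r$ (compare \cite[Section~7]{Jaikin}).

\begin{lem}\label{lem:odd}
At most $q^{r-2}|S_1|/|\omega|$ irreducible representations of level $r$ lie over $\omega$. If this bound is attained, they all have dimension $q^{r-2}|\omega|$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, the squares of their dimensions add up to $|\omega|\,|S_{r-1}|=q^{3(r-2)}|\omega|\,|S_1|$. It therefore suffices to show that each such $\sigma$ has dimension at least $q^{r-2}|\omega|$.

Put $l=\lfloor r/2\rfloor$, and let $\psi_\beta$ be a character of $S^{r-l}$ occurring in $\sigma$. The reduction $\bar\beta$ lies in $\omega$, and its centraliser in $\fsl_2(\F_q)$ is the line $\F_q\bar\beta$. Hence each of the $l-1$ congruence layers of $S^1/S^l$ contributes a factor of at most $q$ to the order of the centraliser of $\beta$. So $\psi_\beta$ has at least $q^{2l-2}|\omega|$ conjugates, which settles the case $r=2l$.

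If $r=2l+1$, the group $S^l/S^{l+1}\cong\fsl_2(\F_q)$ acts projectively on the $\psi_\beta$-eigenspace of $\sigma$, with commutator pairing $(x,y)\mapsto\psi(\varpi^{r-1}\tr(\bar\beta[x,y]))$. The radical of this pairing is $\F_q\bar\beta$, of index $q^2$. The eigenspace thus has dimension at least $q$, as required.
\end{proof}

\begin{thm}\label{thm:odd}
If $p$ is odd, then
\begin{align*}
\tilde\zeta_{\GL_2(\cO)}(s)={}&1+\frac1{q^s}+\frac{q-1}{2(q+1)^s}+\frac{q+1}{2(q-1)^s}\\
&+\frac1{1-q^{1-s}}\left(\frac{(q-1)^2}{2(q^2+q)^s}+\frac{q^2-1}{2(q^2-q)^s}+\frac{2q}{(q^2-1)^s}\right).
\end{align*}
\end{thm}

\begin{proof}
Here $\mu_j=2$ for $j\geq1$, so Lemma~\ref{lem:count} gives $k_1=q+2$ and $k_r-k_{r-1}=(q+1)q^{r-1}$ for $r\geq2$.

The irreducible representations of $\GL_2(\F_q)$ have dimensions $1$, $q$, $q+1$ and $q-1$, and their numbers are $q-1$, $q-1$, $(q-1)(q-2)/2$ and $q(q-1)/2$, respectively \cite[Chapter~28]{JL}. A twist isoclass has at most $q-1$ members. Rounding up, we find at least $1$, $1$, $(q-1)/2$ and $(q+1)/2$ twist isoclasses of these dimensions. The four numbers add up to $k_1$, so they are exact. This gives the first line.

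Now let $r\geq2$. The non-zero $S_1$-orbits in $\fsl_2(\F_q)$ are as follows: $(q-1)/2$ split orbits of size $q^2+q$, $(q-1)/2$ non-split orbits of size $q^2-q$, and two nilpotent orbits of size $(q^2-1)/2$. The last two are interchanged by $\cO^\times$, so only one of them is needed to count $\cO^\times$-orbits in $\Irr(S)$. By Lemma~\ref{lem:odd}, the numbers of $\cO^\times$-orbits of level $r$ of the three kinds are at most
\[
\tfrac12(q-1)^2q^{r-2},\qquad\tfrac12(q^2-1)q^{r-2},\qquad2q^{r-1}.
\]
These add up to $k_r-k_{r-1}$, so equality holds throughout. In particular, every representation over $\omega$ has dimension $q^{r-2}|\omega|$, and the $\cO^\times$-orbits of the first two kinds are singletons.

Since $[G:ZS]=2$, the orbits of the third kind have two elements, and each $\pi\in\Irr(G)$ is multiplicity free on $S$. The twist isoclasses of the three kinds therefore have dimensions $q^{r-2}(q^2+q)$, $q^{r-2}(q^2-q)$ and $q^{r-2}(q^2-1)$. Summing over $r\geq2$ gives the second line.
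\end{proof}

\section{The abscissa of $\SL_2(\F_q[[t]])$, $p=2$}\label{sec:SL2}

Let $\cO=\F_q[[t]]$ with $q$ even, and take $\varpi=t$. Write $v$ for the valuation, and put $U_c=1+\mfp^c$ for $c\geq1$. The orbits of $\cO^\times$ on $\Irr(S)$ can now be arbitrarily large. In view of Lemma~\ref{lem:dim}, our task is to bound the sum of the squares of their sizes. We need two facts about conjugacy classes. The first is proved in Section~\ref{sec:proof}.

\begin{lem}\label{lem:norms}
Let $X\in\M_2(\cO)$ have trace of valuation $w<\infty$, and let $H$ be an open subgroup of $\cO^\times$ containing $\det(\cO[X]^\times)$. Then there is a $c\geq1$ such that
\[
U_c\subseteq H\qquad\text{and}\qquad[\cO^\times:H]\,q^{c/2}\leq q^{w+2}.
\]
\end{lem}

For a $G_r$-class with invariants $(j,a,\tau,\Delta)$, let $w$ be the largest integer such that $w\leq r-j$ and $\tau\in\mfp^w$. We call $(j,w)$ the \emph{type} of the class.

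\begin{lem}\label{lem:types}
At most $q^{r-w}$ of the $G_r$-classes in $S_r$ have type $(j,w)$.
\end{lem}

\begin{proof}
If $j=0$, the class is determined by $\tau\in\mfp^w/\mfp^r$. If $j\geq1$, it is determined by the pair $(a,\Delta)$, for which there are $q^r$ possibilities. By \eqref{eq:det},
\[
(a+1)^2\equiv t^{2j}\Delta\pmod{\mfp^{j+w}}.
\]
For $w\leq j$, this determines $a$ modulo $\mfp^w$. For $w>j$, it determines $a$ modulo $\mfp^j$, and then $\Delta$ modulo $\mfp^{w-j}$. In either case, at most $q^{r-w}$ pairs remain.
\end{proof}

\begin{prop}\label{prop:moment}
As $\Omega$ runs through the $\cO^\times$-orbits in $\Irr(S_r)$, $r\geq1$, we have
\[
\sum_\Omega|\Omega|^2\leq2(r+1)^2q^{r+2}.
\]
\end{prop}

\begin{proof}
The squares in $\cO^\times$ form the group $\F_q[[t^2]]^\times$. Hence exactly $q^{\lfloor c/2\rfloor}$ characters $\chi$ of $\cO^\times$ satisfy $\chi^2=1$ and are trivial on $U_c$. List the continuous characters with $\chi^2=1$ as $\chi_1,\chi_2,\dots$, in order of non-decreasing conductor. Then $i\leq q^{c/2}$ whenever $\chi_i$ is trivial on $U_c$.

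Since $\diag(u^2,1)=u\diag(u,u^{-1})$, squares act on $S_r$ by inner automorphisms. Let $\Omega$ be an orbit in either $\Irr(S_r)$ or $\Cl(S_r)$, with stabiliser $H\subseteq\cO^\times$. The permutation representation on $\Omega$ is then the sum of those $\chi_i$ which are trivial on $H$, and there are $|\Omega|$ of them. Let $f(\Omega)$ be the sum of their indices $i$. By Lemma~\ref{lem:brauer}, each $\chi_i$ occurs equally often for $\Irr(S_r)$ and for $\Cl(S_r)$, so
\begin{equation}\label{eq:weights}
\sum_{\Omega\subseteq\Irr(S_r)}f(\Omega)=\sum_{\Omega\subseteq\Cl(S_r)}f(\Omega).
\end{equation}

On the left, we use only that $f(\Omega)\geq1+2+\dots+|\Omega|\geq|\Omega|^2/2$.

On the right, let $\Omega$ correspond to the $G_r$-class of $g=a+t^jX$, of type $(j,w)$. Lift $X$ to a matrix $\hat X\in\M_2(\cO)$ whose trace has valuation exactly $w$. Any $z\in\cO[\hat X]^\times$ centralises $g$, and $\diag(\det z,1)\in Sz$. So $\det z$ fixes the $S_r$-class of $g$, that is, $\det z\in H$. With $c$ as in Lemma~\ref{lem:norms}, we obtain
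\[
f(\Omega)\leq[\cO^\times:H]\,q^{c/2}\leq q^{w+2}.
\]
By Lemma~\ref{lem:types}, each type contributes at most $q^{r+2}$ to the right side of \eqref{eq:weights}, and there are at most $(r+1)^2$ types.
\end{proof}

\begin{thm}\label{thm:SL2}
For $\cO=\F_q[[t]]$ with $q$ even, we have
\[
N\ll R_N(\SL_2(\cO))\ll N(\log2N)^3.
\]
In particular, $\zeta_{\SL_2(\cO)}(s)$ has abscissa $1$.
\end{thm}

\begin{proof}
The lower bound follows from Theorems~\ref{thm:GLn} and \ref{thm:GL2}. For $r\geq1$, Lemma~\ref{lem:dim} and Proposition~\ref{prop:moment} give
\[
\sum_{\sigma\text{ of level }r}\frac1{\dim\sigma}\leq\frac1{|\cO_r^\times|}\sum_{\Omega\subseteq\Irr(S_r)}|\Omega|^2\leq4q^2(r+1)^2.
\]
By Lemma~\ref{lem:dim} again, a representation of dimension at most $N$ has level $r\ll\log2N$. Therefore
\[
R_N(S)\leq N\sum_{\dim\sigma\leq N}\frac1{\dim\sigma}\ll N(\log2N)^3.\qedhere
\]
\end{proof}

\begin{rem}
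When $\chara\cO\neq2$, Theorems~\ref{thm:GLn} and \ref{thm:GL2} already give $R_N(\SL_2(\cO))\asymp N$. So the abscissa of $\SL_2(\cO)$ is $1$ for every $\cO$.
\end{rem}

\section{Proof of Lemma~\ref{lem:norms}}\label{sec:proof}

Let $\tau=\tr X$, and write $\det X=b_0^2+tb_1^2$ with $b_0,b_1\in\cO$. Replacing $X$ by $X+b_0$ changes neither $\cO[X]$ nor $\tau$, and makes the determinant $\Delta=b_0\tau+tb_1^2$. Put $d=\min\{w,v(\Delta)\}$. If $d<w$, then $d=v(tb_1^2)$ is odd. (The integer $\lfloor d/2\rfloor$ plays the role of the odd depth in \cite{HS}.)

The group $H$ contains the squares of all units, and the elements
\[
\det(1+yX)=1+\tau y+\Delta y^2,\qquad y\in\mfp.
\]
We claim that $H\cap U_i$ maps onto $U_i/U_{i+1}$ for each of the following $i\geq1$. In each case we let $\varepsilon$ run through $\F_q$, on which squaring is a bijection.
\begin{enumerate}
\item If $i$ is even, use $(1+\varepsilon t^{i/2})^2=1+\varepsilon^2t^i$.
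\item If $i>2w-d$, take $y=\varepsilon t^{i-w}$. For $\varepsilon\neq0$ we have $v(\tau y)=i$, while $v(\Delta y^2)\geq d+2(i-w)>i$.
\item If $i$ is odd and $d<i<2w-d$, then $d<w$, so $v(\Delta)=d$ is odd. Take $y=\varepsilon t^{(i-d)/2}$. For $\varepsilon\neq0$ we have $v(\Delta y^2)=i$, while $v(\tau y)=w+(i-d)/2>i$.
\end{enumerate}
Since $H$ is open, case (2) shows that $U_c\subseteq H$ for $c=2w-d+1$. The only $i\geq1$ which may be missing from the list are $2w-d$ and the odd $i\leq d$. Each of these contributes a factor of at most $q$ to the index of $H$, and $H$ contains $\F_q^\times$. Hence $[\cO^\times:H]\leq q^{(d+3)/2}$, and
\[
[\cO^\times:H]\,q^{c/2}\leq q^{(d+3)/2+(2w-d+1)/2}=q^{w+2}.
\]
This proves the lemma.\qed

\end{document}
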